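# A finite proof of the Jørgensen–Lang theorems on higher-rank hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Lang proved that every $(n,\delta)$-hyperbolic metric space has slim $(n+1)$-simplices, and used this to characterize higher-rank hyperbolicity for coarsely injective spaces. Their proof rests on isoperimetric theory for metric currents. We give a short combinatorial proof, which examines the longest edge of an optimal filling in a finite set and then counts modulo 2. It gives an explicit slimness constant. With a shortest-path construction of cubes, we obtain all three theorems of their paper in full.

## 1. The theorems

Let $n\ge0$ and $I=I_n=\{\pm1,\dots,\pm(n+1)\}$. A metric or pseudometric space is **$(n,\delta)$-hyperbolic** if for every family $(x_i)_{i\in I}$ of its points there is a permutation $\alpha\ne-\mathrm{id}$ of $I$ with
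$$\sum_i d(x_i,x_{-i})\le\sum_i d(x_i,x_{\alpha(i)})+2\delta. \tag{H}$$
It is **$(n,*)$-hyperbolic** if this holds for some $\delta\ge0$. Inequality (H) is unchanged if weights $g_i+g_j$ are added to all the distances $d(x_i,x_j)$, since both sides gain $2\sum g_i$.

We use the definitions of [JL].

- A **$(\lambda,c)$-embedding**, for $\lambda\ge1$ and $c\ge0$, is a map $\phi$ with $\lambda^{-1}d(x,y)-c\le d(\phi x,\phi y)\le\lambda d(x,y)+c$.
- A **$(\lambda,c)$-simplex** in $X$ is a map $\phi\colon\partial\Delta\to X$ whose restriction to each facet is a $(\lambda,c)$-embedding, where $\Delta$ is any Euclidean $(n+1)$-simplex. It is **$D$-slim** if the image of each facet is within distance $D$ of the union of the images of the others. Property **$(\mathrm{SS}_n)$** says that for all $\lambda,c$ there is a $D$ such that all $(\lambda,c)$-simplices are $D$-slim.
- $X$ is **$c$-coarsely injective** if every 1-Lipschitz map into $X$ from a subset of a metric space $B$ has an extension $\Psi\colon B\to X$ with $d(\Psi b,\Psi b')\le d(b,b')+c$. **Injective** means $c=0$.
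- An **asymptotic subset** of $X$ is a compact metric space admitting $(1,\varepsilon_k)$-embeddings into $(X,d/r_k)$, for some $\varepsilon_k\to0$ and $r_k\to\infty$. The **asymptotic rank** $\operatorname{asrk}X$ is the supremum of all $m$ such that some asymptotic subset is bi-Lipschitz to a compact set of positive measure in $\mathbb R^m$.
- The **injective hull** $E(X)$ is the set of functions $f\colon X\to\mathbb R$ with $f(x)=\sup_y\,(d(x,y)-f(y))$ for all $x$, with the supremum metric.

Write $Q_r=[-r,r]^{n+1}$, with the $\ell_\infty$ metric. The following are Theorems 1.3, 1.2 and 1.4 of [JL], except that the value of $D$ is new. Their main result, Theorem C, rests on the other two, so we prove all three.

**Theorem A.** In an $(n,\delta)$-hyperbolic metric space, every $(\lambda,c)$-simplex is $D$-slim, where
$$D=26\lambda^2(c+N^2\delta),\qquad N=(n+2)(165\lambda^2)^n.$$

**Theorem B.** For every metric space $X$, the following are equivalent:

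1. $X$ is $(n,*)$-hyperbolic.
2. $E(X)$ is $(n,*)$-hyperbolic.
3. $\operatorname{asrk}E(X)\le n$.
4. For all large $r$, $E(X)$ contains no isometric copy of $Q_r$.

**Theorem C.** For a coarsely injective metric space $X$, the following are equivalent:

1. $X$ is $(n,*)$-hyperbolic.
2. $X$ satisfies $(\mathrm{SS}_n)$.
3. $\operatorname{asrk}X\le n$.
4. Every asymptotic cone of $X$ is $(n,0)$-hyperbolic.
5. For every $c>0$ there is an $r_0$ such that $Q_r$ has no $(1,c)$-embedding into $X$ for $r>r_0$.

If $X$ is also proper and cocompact, then $\operatorname{asrk}X$ is finite, so all five hold for $n=\operatorname{asrk}X$.

### Previous proofs

Slim simplices were first established by Kleiner and Lang [KL] under weak nonpositive curvature assumptions, using Wenger's sub-Euclidean isoperimetric inequality [W]. Goldhirsch and Lang [GL] simplified that argument and made it uniform. Their proof still uses metric integral currents, compactness of currents, Euclidean and sub-Euclidean isoperimetric inequalities, and a Morse lemma for quasi-minimizers.

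Jørgensen and Lang prove Theorem A by passing to $E(X)$, bounding the asymptotic rank by metric differentiation, approximating $\phi$ by a Lipschitz map, and applying [GL, Theorem 7.2]. They obtain $D=(1+c)D'(n,\delta,\lambda)$, with $D'$ not explicit. The key implication (4)⇒(1) of Theorem B is proved by classifying minimal alternating subgraphs in an extremal problem. These are the simplest previous proofs that I know.

### What is new

- Theorem A is proved directly from (H), in Section 2. The proof uses no currents, isoperimetric inequalities, limit spaces or injective hulls. Its explicit constant implies the form of the bound in [JL].
- The alternating-subgraph analysis is replaced by one shortest-path computation (Lemma 4), which serves for both Theorem B and Theorem C.
- The rank bound is deduced from Theorem A, so metric differentiation is not needed either.

I do not reprove the results of [KL, GL] for general spaces with cone inequalities.

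Beyond elementary facts, we quote only two results, and neither is used for Theorem A. One is Lebesgue's density theorem. The other is Isbell's theorem [I] that $E(X)$ is an injective metric space in which $X$ embeds isometrically by $x\mapsto d(x,\cdot)$.

## 2. Slim simplices

We use reduced simplicial chains modulo 2 on the full simplex spanned by a finite set $V$. We write them as elements of the ring $\mathbb F_2[V]/(v^2:v\in V)$. A $k$-simplex is a product of $k+1$ distinct vertices, and the boundary $\partial$ is determined by $\partial v=1$ and the product rule. Maps of vertex sets induce maps of chains that commute with $\partial$.

A **filling** of a $k$-cycle $z$, for $k\ge0$, is a $(k+1)$-chain $w$ with $\partial w=z$. Fillings always exist, since $\partial(vz)=z$.

For a symmetric function $a\colon V\times V\to\mathbb R$, let $|w|_a$ be the largest value of $a$ on an edge of a simplex of $w$. Put $|w|_a=-\infty$ if there is no such edge.

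### The longest edge

The first lemma says that a cycle which is hard to fill produces $n+1$ pairs of mutually farthest points. It uses the link of the longest edge, a standard tool for filtered flag complexes (see, for example, [GP]).

**Lemma 1.** Suppose that $a$ takes distinct values on distinct edges. Let $z$ be an $n$-cycle, and suppose that
$$t:=\min\{|w|_a:\partial w=z\}>|z|_a.$$
Then there are distinct points $x_i\in V$, $i\in I_n$, such that
$$a(x_i,x_{-i})\ge a(x_1,x_{-1})=t,\qquad a(x_i,x_j)<a(x_i,x_{-i})\quad(j\ne\pm i).$$

*Proof.* Let $w$ be a filling with $|w|_a=t$, and let $xy$ be the edge of value $t$. Put $x_1=x$ and $x_{-1}=y$. This settles the case $n=0$.

For $n\ge1$ we use induction. Write $w=xyu+w'$, where $u$ involves neither $x$ nor $y$, and no simplex of $w'$ contains both. Then $|u|_a<t$ and $|w'|_a<t$, and $u$ is an $(n-1)$-chain on
$$L=\{v\in V\setminus\{x,y\}:a(v,x)<t,\ a(v,y)<t\}.$$
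The terms of $\partial w$ containing both $x$ and $y$ sum to $xy\,\partial u$. The cycle $z$ has no such terms, so $\partial u=0$.

Every filling $q$ of $u$ on $L$ has $|q|_a\ge t$. Otherwise
$$w+\partial(xyq)=w'+(x+y)q$$
would be a filling of $z$ with all edge values below $t$.

The induction hypothesis therefore applies to $u$ on $L$. It supplies the points $x_{\pm2},\dots,x_{\pm(n+1)}\in L$, with $a(x_i,x_{-i})\ge t$. The remaining inequalities hold because all edges between $L$ and $\{x,y\}$ have value less than $t$. ∎

### Small cycles have small fillings

To contradict (H), we need a margin of $\delta$ in the strict inequalities of Lemma 1. We get it by adding weights that spread out the edge values. The result is a discrete counterpart of the filling radius bound in [GL].

Call a set **$\rho$-separated** if its distinct points are at distance greater than $\rho$.

**Lemma 2.** Let $A$ be a finite $(n,\delta)$-hyperbolic pseudometric space, and let $\rho_0\ge2N^2\delta$. Suppose that, for every $\rho>\rho_0$, each $\rho$-separated subset of a closed ball of radius $20\rho$ has at most $N$ points. Then every $n$-cycle $z$ on $A$ with $|z|_d\le\rho_0$ has a filling $w$ with $|w|_d\le6\rho_0$.

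*Proof.* Choose a filling $w$ minimizing $|w|_d$, and suppose that $|w|_d=6\rho$ with $\rho>\rho_0$.

*Pass to a net.* Let $V\subset A$ be a maximal $\rho$-separated set, and let $\pi\colon A\to V$ move each point by at most $\rho$. Then $\pi w$ fills $\pi z$, and
$$|\pi z|_d\le3\rho,\qquad|\pi w|_d\le8\rho.$$
Moreover $z+\pi z=\partial h$ with $|h|_d\le3\rho$. Here $h$ is the usual prism: order $A$, and replace each simplex $v_0\cdots v_n$ of $z$, written in increasing order, by $\sum_k v_0\cdots v_k\,\pi(v_k)\cdots\pi(v_n)$.

*Add weights.* We choose $g\colon V\to(0,\rho)$ so that $a(x,y)=d(x,y)+g(x)+g(y)$ satisfies
$$|a(x,y)-a(x,y')|>\delta\quad\text{whenever }y\ne y'\text{ and }\operatorname{diam}\{x,y,y'\}\le20\rho. \tag{1}$$
The difference in (1) involves only the weights $g(y)$ and $g(y')$. Choose the weights one at a time. When we come to $g(y)$, at most $N^2$ pairs $(x,y')$ impose a condition, and each excludes an interval of length $2\delta$. As $2N^2\delta<\rho$, a value remains. These conditions are open, so after a small generic change of $g$ the function $a$ also takes distinct values on distinct edges.

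*Apply Lemma 1.* Let $t$ be the least value of $|w'|_a$ over the fillings $w'$ of $\pi z$ on $V$. Since $d\le a\le d+2\rho$, we have
$$|\pi z|_a\le5\rho<t\le10\rho.$$
The middle inequality holds because otherwise some $w'+h$ would fill $z$ with $|w'+h|_d\le5\rho$, contrary to the choice of $w$.

Take the points $x_i$ given by Lemma 1. They all lie within $10\rho$ of $x_1$. The inequality $a(x_i,x_j)<a(x_i,x_{-i})$ also holds for $j=i$, because $a(x_i,x_i)\le2\rho<t$. So (1) gives
$$a(x_i,x_j)<a(x_i,x_{-i})-\delta\qquad\text{for all }j\ne-i.$$
Every permutation $\alpha\ne-\mathrm{id}$ differs from $-\mathrm{id}$ in at least two places. Hence
$$\sum_i a(x_i,x_{\alpha(i)})<\sum_i a(x_i,x_{-i})-2\delta.$$
The weights cancel, and this contradicts (H). ∎

### Proof of Theorem A

Let $\phi\colon\partial\Delta\to X$ be a $(\lambda,c)$-simplex, and let $\varepsilon>0$. Subdivide $\partial\Delta$ into a simplicial complex whose simplices have Euclidean diameter at most $\varepsilon/\lambda$. Give its vertex set $A$ the pseudometric $d(x,y)=d(\phi x,\phi y)$, which is $(n,\delta)$-hyperbolic. The sum $z$ of the $n$-simplices of the subdivision is a cycle with $|z|_d\le c+\varepsilon$.

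*Fill $z$.* Put $\rho_0=2(c+N^2\delta)+\varepsilon$. Let $\rho>\rho_0$, and consider a $\rho$-separated subset of a ball of radius $20\rho$ in $A$. As $c<\rho/2$, its points in any one facet have mutual Euclidean distances between $\rho/(2\lambda)$ and $41\lambda\rho$. Comparing volumes of $n$-dimensional balls shows that there are at most $(1+164\lambda^2)^n$ of them. There are $n+2$ facets, so the subset has at most $N$ points. By Lemma 2, $z$ has a filling $w$ with
$$|w|_d\le r:=6\rho_0.$$

*Count modulo 2.* Fix a facet $F$, and let
$$S=\{x\in A\cap F:d(x,y)\le r\text{ for some }y\in A\setminus F\}.$$
We claim that every $p\in F$ is within Euclidean distance $\lambda(r+c)$ of a point of $S$. Since $S$ is finite, it suffices to prove this for a dense set of $p$. So assume that $p$ is not in the affine hull of any $n$ or fewer points of $A\cap F$.

As in the proof of Sperner's lemma, we count doors. Call an $n$-simplex on $A$ a **door** if its vertices lie in $F$ and their convex hull contains $p$.

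An $(n+1)$-simplex $v_0\cdots v_{n+1}$ with all vertices in $F$ has zero or two doors among its faces. Indeed, suppose it has one. Then the solutions of $\sum s_j=1$, $\sum s_jv_j=p$ form a line, and the nonnegative solutions form a nonempty compact segment. The face omitting $v_j$ is a door exactly when $s_j$ vanishes somewhere on this segment. An increasing coordinate vanishes at one end and a decreasing coordinate at the other. No third coordinate vanishes on the segment, since it would then vanish at an end, and by the choice of $p$ no solution has two zero coordinates.

The cycle $z=\partial w$ contains exactly one door, because its simplices in $F$ triangulate $F$. So some simplex of $w$ has an odd number of doors. This simplex consists of a door and a vertex outside $F$. Since $|w|_d\le r$, the vertices of the door belong to $S$, and their convex hull has Euclidean diameter at most $\lambda(r+c)$. This proves the claim.

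Thus for every $p\in F$ there is a $y\in\partial\Delta\setminus F$ with
$$d(\phi p,\phi y)\le\lambda^2(r+c)+c+r\le2\lambda^2(r+c)\le D+12\lambda^2\varepsilon.$$
Let $\varepsilon\to0$. ∎

## 3. Rank, cubes and hulls

Fix an $(n+1)$-simplex $\Delta_0\subset[-1,1]^{n+1}$. Let $\kappa>0$ be the Euclidean distance from the barycentre of one facet to the other facets. The definitions give the following at once.

> **(F)** If a $(\lambda,c)$-embedding of the whole simplex $t\Delta_0$ has $D$-slim boundary, then $\kappa t/\lambda-c\le D$.

As in [GL, Proposition 7.4], this turns slimness into a rank bound.

**Lemma 3.** If $X$ is $(n,\delta)$-hyperbolic, then its asymptotic cones and asymptotic subsets are $(n,0)$-hyperbolic, and $\operatorname{asrk}X\le n$.

*Proof.* The distance matrix of a finite family in such a cone or subset is a limit of distance matrices from the spaces $(X,d/r_k)$. These spaces are $(n,\delta/r_k)$-hyperbolic. There are only finitely many permutations, so (H) holds in the limit with $\delta=0$.

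Now suppose that $\psi\colon K\to Z$ is $\lambda$-bi-Lipschitz, where $Z$ is an asymptotic subset and $K\subset\mathbb R^m$ is compact of positive measure, with $m\ge n+1$. We may assume that $0$ is a density point of $K$. Then, as $t\to0$, the simplex $t\Delta_0\subset\mathbb R^{n+1}\subset\mathbb R^m$ lies within distance $o(t)$ of $K$. A nearest-point map to $K$, followed by $\psi$, is therefore a $(\lambda,o(t))$-embedding of $t\Delta_0$ into $Z$. By Theorem A with $\delta=0$, its boundary is $o(t)$-slim. This contradicts (F). ∎

The next lemma uses shortest-path potentials, the classical form of duality for the assignment problem. Linear programming was applied to Dress's dimension criterion [D], the case $\delta=0$, by Hirai [H]. The last estimate in the proof follows [JL, Lemma 3.3].

**Lemma 4.** Let $r>0$. If $X$ is $c$-coarsely injective and not $(n,2(n+1)r)$-hyperbolic, then there is a $(1,2c)$-embedding $Q_r\to X$.

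*Proof.* Choose points $x_i$ whose distances $d_{i,j}=d(x_i,x_j)$ satisfy
$$\sum_i d_{i,-i}-\sum_i d_{i,\alpha(i)}>4(n+1)r\qquad\text{for all }\alpha\ne-\mathrm{id}.$$
Put $m_i=\frac12d_{i,-i}$. In the complete directed graph on $I$, give the arc $i\to j$, for $i\ne j$, the length
$$\ell(i,j)=m_i+m_j-d_{-i,j}-2r.$$
A simple cycle with $k\le2(n+1)$ arcs defines a permutation $\sigma\ne\mathrm{id}$ that fixes the vertices off the cycle. Its length is
$$\sum_i d_{i,-i}-\sum_i d_{i,\sigma(-i)}-2kr>0.$$
So there is a least length $u_i$ of a walk starting at $i$, the empty walk being allowed, and $u_i\le\ell(i,j)+u_j$.

Put $f_i=m_i+\frac12(u_i-u_{-i})$. Then
$$f_i+f_{-i}=d_{i,-i},\qquad f_i+f_j\ge d_{i,j}+2r\quad(j\ne-i). \tag{2}$$
The second relation is the average of the inequalities for the arcs $-i\to j$ and $-j\to i$.

Regard $Q_r$ as a subset of $\ell_\infty(I)$ by setting $t_{-i}=-t_i$. For $t\in Q_r$, the vector $h=f+t$ satisfies $h_i+h_j\ge d_{i,j}$ for all $i,j$, with equality for $j=-i$. Hence
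$$-h_i\le h_j-d_{i,j}=d_{j,-j}-d_{i,j}-h_{-j}\le d_{i,-j}-h_{-j}\le h_i.$$
In other words, $\|f+t-\xi_i\|_\infty\le f_i+t_i$, where $\xi_i=(d_{i,j})_{j\in I}$.

Since $\|\xi_i-\xi_j\|_\infty=d_{i,j}$, the map $\xi_i\mapsto x_i$ is well defined and isometric. Extend it by coarse injectivity to $\Psi\colon\ell_\infty(I)\to X$, and put $\psi(t)=\Psi(f+t)$. Then $d(\psi t,\psi t')\le\|t-t'\|_\infty+c$.

For the lower bound, choose $i\in I$ with $t'_i-t_i=\|t-t'\|_\infty$. The triangle inequality along $x_i,\psi t,\psi t',x_{-i}$ gives
$$d(\psi t,\psi t')\ge d_{i,-i}-(f_i+t_i+c)-(f_{-i}-t'_i+c)=\|t-t'\|_\infty-2c.\qquad∎$$

The last lemma is [JL, Proposition 4.1]. We include their short argument for completeness.

**Lemma 5.** If $X$ is $(n,\delta)$-hyperbolic, so is $E(X)$.

*Proof.* For $f,g\in E(X)$ we have
$$\|f-g\|_\infty=\sup_{x,y}\,\bigl(d(x,y)-f(x)-g(y)\bigr).$$
Indeed, taking the suprema in the two possible orders shows that the right side equals both $\sup(f-g)$ and $\sup(g-f)$.

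Given $(f_i)_{i\in I}$ in $E(X)$ and $\varepsilon>0$, we can thus choose points $x_i\in X$ so that the numbers $b_{i,j}=d(x_i,x_j)-f_i(x_i)-f_j(x_j)$ satisfy
$$b_{i,-i}\ge\|f_i-f_{-i}\|_\infty-\varepsilon,\qquad b_{i,j}\le\|f_i-f_j\|_\infty.$$
Weights cancel in (H), so $\sum b_{i,-i}\le\sum b_{i,\alpha(i)}+2\delta$ for some $\alpha\ne-\mathrm{id}$. Letting $\varepsilon\to0$ along a sequence on which $\alpha$ is constant gives (H) for the $f_i$. ∎

## 4. Proofs of Theorems B and C

The remaining deductions are routine and follow [JL].

**Proof of Theorem B.** Lemma 5 and the embedding $X\to E(X)$ give (1)⇔(2). Lemma 3 gives (2)⇒(3). If (4) fails, then $Q_1$ is an asymptotic subset of $E(X)$, so (3) fails. Finally, Lemma 4 applied to $E(X)$ with $c=0$ gives (4)⇒(2). ∎

**Proof of Theorem C.** By Theorem A and Lemma 3, (1) implies (2), (3) and (4). By Lemma 4, (5) implies (1).

Suppose that (5) fails. Then, for some fixed $c$, there are $(1,c)$-embeddings $Q_{r_k}\to X$ with $r_k\to\infty$.

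- They restrict to $(\sqrt{n+1},c)$-embeddings of the Euclidean simplices $r_k\Delta_0$. By (F), property (2) fails.
- After rescaling, they show that $Q_1$ is an asymptotic subset of $X$. So (3) fails.
- They induce an isometric embedding of $Q_1$ into an asymptotic cone with scale factors $r_k$, based at the images of $0$. The points $x_{\pm i}=\pm e_i\in Q_1$ violate (H) with $\delta=0$, since opposite points are at distance 2 and all other distances are at most 1. So (4) fails.

This proves the equivalence.

Finally, let $X$ be proper, cocompact and $c$-coarsely injective. Every set of diameter at most $3c+2$ can be moved by an isometry into one fixed compact ball. So there is a bound $M$ on the size of 1-separated sets of diameter at most $3c+2$. A $(1,2c)$-embedding of $Q_{c+1}$ as constructed in Lemma 4 sends its $2^{n+1}$ vertices to points with mutual distances in $[2,3c+2]$. If $2^{n+1}>M$, this is impossible. For such $n$, the space $X$ is therefore $(n,*)$-hyperbolic, and $\operatorname{asrk}X\le n$. ∎

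**Remark (not needed above).** For $n\ge1$, the proof of Theorem B in [JL] yields the constant $2nr$ where Lemma 4 has $2(n+1)r$. A small addition recovers this too.

Assume only that $X$ is not $(n,2nr)$-hyperbolic, and delete the arcs $i\to-i$. Simple cycles with at most $2n$ arcs are still positive. A negative closed walk with fewest arcs would thus be a simple cycle with at least $2n+1$ vertices. List its vertices in order, starting with the one whose opposite is missing, if there is one. Take an opposite pair $i,-i$ closest together in the list. Some $j$ lies between them and $-j$ does not, so the cyclic order is $i,j,-i,-j$.

By the symmetry $\ell(p,q)=\ell(-q,-p)$, the pieces from $-i$ to $-j$ and from $-j$ to $i$ can be mirrored into walks from $j$ to $i$ and from $-i$ to $j$. They close up the other two pieces. This gives two closed walks, each with fewer arcs, and one of them is negative, a contradiction.

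So the $u_i$ exist, and (2) holds for $j\ne\pm i$. The case $j=i$ follows by adding the inequalities for $(i,k)$ and $(i,-k)$, with $k\ne\pm i$, and using the triangle inequality. The rest of the proof is unchanged.
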